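# Positivity and Global $F$-Maximization in Three-Dimensional Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superconformal $R$-symmetry of a three-dimensional $\mathcal N=2$ theory is known to be a local maximum of the three-sphere free energy $F$. We prove that it is the only critical point, and the global maximum, in gauge theories with self-conjugate matter, no Chern-Simons terms and no superpotential. The gauge group and representations are arbitrary, and the trial $R$-charges range over a universal window that extends below the unitarity bound. We also obtain explicit lower bounds on flavor central charges and on the decrease of $F$ along superpotential flows. With a superpotential, maximality holds in a region determined by the Lagrange multipliers. For Abelian gauge groups we prove that $F$ is concave in the $R$-charges, which removes this restriction. An exactly solvable example shows that Chern-Simons terms can spoil global maximality.

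## 1. Introduction

The free energy $F=-\log|Z_{S^3}|$ of a three-dimensional conformal field theory decreases along renormalization group flows [1,2]. In $\mathcal N=2$ gauge theories, localization expresses it as a finite-dimensional integral [3–5]. The integral depends on a trial $R$-symmetry $R(t)=R_0+\sum_a t^aQ_a$, where the $Q_a$ generate Abelian flavor symmetries. Following proposals in [1,4], Closset, Dumitrescu, Festuccia, Komargodski and Seiberg [6] proved that at the superconformal point

$$
\frac{\partial F}{\partial t^a}=0,\qquad \frac{\partial^2F}{\partial t^a\partial t^b}=-\frac{\pi^2}{2}\,\tau_{ab}. \tag{1.1}
$$

Here $\tau_{ab}$ is the positive matrix of flavor central charges, equal to $1$ for a free chiral superfield of unit charge.

This is a local statement. It does not exclude other local maxima, and it does not compare $F$ at two points a finite distance apart. The first is needed to identify a solution of (1.1) with the superconformal $R$-symmetry. The second is needed to deduce $F_{\rm UV}>F_{\rm IR}$. In related extremization problems uniqueness has a simple origin: the trial $a$-function in four dimensions is cubic [7], and the Sasakian volume is convex [8]. The function $F$ is transcendental, and has infinitely many critical points already for a free field [6].

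In practice one searches numerically among elementary $R$-charges between $0$ and $1$ and selects a maximum on physical grounds; see for instance [9]. Safdi, Klebanov and Lee [10] observed in their numerical and asymptotic study of $U(N_c)$ SQCD that the local maximum is unique. For theories with hypermultiplets, Fazzi and Krawczyk [11] noted that $F$ is concave when $Z$ is the Laplace transform of a positive measure. That argument covers mixing with topological symmetries, but the $R$-charges of the matter fields enter $Z$ in a different way. We are not aware of an earlier proof of uniqueness in these variables for a general class of interacting gauge theories at finite rank.

We will consider an arbitrary compact connected gauge group $G$ with vanishing Chern-Simons levels, and chiral superfields in arbitrary self-conjugate representations $V_I$ of dimension $d_I$. A flavor $V\oplus\overline V$ counts as a single $V_I$. A trial $R$-symmetry assigns charge $\Delta_I$ to $V_I$ and mixes with the topological symmetries through a parameter $\eta$. Let $\mathcal D$ be the domain in which the localization integral converges, and let

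$$
\mathcal U=\mathcal D\cap\Big\{\Delta_0<\Delta_I<\tfrac32\Big\},\qquad \Delta_0=0.218\ldots, \tag{1.2}
$$

where $\Delta_0$ is the root of $\tan 2\pi\Delta=2\pi(1-\Delta)$ in $(0,\frac14)$. For comparison, the unitarity bound on mesons is $\Delta_I\ge\frac14$.

Our main result concerns theories without a superpotential: *$F$ has at most one critical point in $\mathcal U$. If there is one, it is the strict global maximum of $F$ on $\mathcal U$. It has $\eta=0$, and $\Delta^*_I<\frac12$ for every charged field.* This holds even though $F$ is in general not concave on $\mathcal U$.

The maximum can be quantified. If all $\Delta_I^*$ and $\Delta_I$ lie in $[\frac14,1]$, then

$$
F(\Delta^*,0)-F(\Delta,\eta)\ \ge\ \frac{\pi}{4(\pi+1)}\sum_I d_I\,(\Delta_I-\Delta^*_I)^2 . \tag{1.3}
$$

The positivity of $\tau$ in (1.1) is strengthened to the matrix inequality

$$
\tau_{IJ}\ \ge\ d_I\,\tau_0(\Delta_I^*)\,\delta_{IJ}, \tag{1.4}
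$$

where $\tau_0$ is a universal positive function with $\tau_0(\frac12)=1$.

One corollary is an $F$-theorem, with an explicit gap, for superpotential deformations of these fixed points. It is less general than the entropic theorem [2], but it follows from the sphere partition function alone. The search for arguments of this kind was posed as a problem in [12].

We will also treat fixed points with a superpotential. For general $G$ we prove maximality in an explicit region that depends on the Lagrange multipliers. For Abelian $G$ we prove that $F(\Delta,0)$ is strictly concave for all $0<\Delta_I\le1$. Without a superpotential, the Abelian maximum always exists and every charged field obeys

$$
\tfrac13\le\Delta_I^*<\tfrac12 . \tag{1.5}
$$

Both bounds are optimal.

All of these are theorems about the localization integral, and their proofs use neither unitarity nor any expansion. Their interpretation at a fixed point relies on (1.1), and hence on the usual assumption that no accidental symmetry mixes with the $R$-symmetry. We make no claim about matter that is not self-conjugate.

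Section 2 sets up the matrix model and proves a crossing property of its one-loop factor. In section 3 we use it to bound $F$ by a tangent plane. Section 4 derives the results stated above. Section 5 tests them, and the need for their hypotheses, in examples.

## 2. The Matrix Model and Its One-Loop Factor

For self-conjugate matter the localization integrand is positive. We first review this fact, and then study averages of the one-loop factor against an arbitrary positive measure.

### 2.1. Self-Conjugate Matter

On the unit sphere the partition function is [3–5]

$$
Z=\frac1{|\mathcal W|}\int d\sigma\; e^{2\pi\eta(\sigma)}\prod_{\alpha>0}4\sinh^2\!\big(\pi\alpha(\sigma)\big)\prod_I\prod_{\rho\in V_I}e^{\ell(1-\Delta_I+i\rho(\sigma))}. \tag{2.1}
$$

The integral runs over the Cartan subalgebra. Here $\mathcal W$ is the Weyl group, $\alpha$ are the roots, $\rho$ are the weights counted with multiplicity, and $\eta$ is a real Weyl-invariant linear form. The function $\ell$ is holomorphic in the strip $|{\rm Re}\,w|<1$ and is determined by

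$$
\ell'(w)=-\pi w\cot\pi w,\qquad \ell(0)=0. \tag{2.2}
$$

Giving $V$ and $\overline V$ the same $R$-charge loses nothing in a theory with charge conjugation symmetry, since the superconformal $R$-symmetry must respect it. We assume that any superpotential preserves this symmetry.

The weights of $V_I$ are symmetric under $\rho\to-\rho$. We may therefore replace $\ell$ by ${\rm Re}\,\ell$ in (2.1), and the integrand is non-negative. It is convenient to set

$$
\theta=2\pi(1-\Delta),\qquad y=2\pi\rho(\sigma).
$$

Separating (2.2) into real and imaginary parts gives $\ell'\big(\frac{\theta+iy}{2\pi}\big)=-h+ig$, with

$$
h(\theta,y)=\frac{\theta\sin\theta+y\sinh y}{2(\cosh y-\cos\theta)},\qquad 
g(\theta,y)=\frac{\theta\sinh y-y\sin\theta}{2(\cosh y-\cos\theta)}. \tag{2.3}
$$

Both functions are smooth for $|\theta|<2\pi$, and $h$ is even in each argument. Since ${\rm Re}\,\ell$ vanishes on the imaginary axis,

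$$
{\rm Re}\,\ell\Big(\frac{\theta+iy}{2\pi}\Big)=-\frac1{2\pi}\int_0^\theta h(\theta',y)\,d\theta' . \tag{2.4}
$$

At large $|y|$ we have $h=\frac12|y|+O(1)$. The integrand of (2.1) is thus bounded by a constant times $e^{-2\pi M(\sigma)}$, and is comparable to it away from the Weyl walls, where

$$
M(\sigma)=\frac12\sum_I(1-\Delta_I)\sum_{\rho\in V_I}|\rho(\sigma)|-\sum_{\alpha>0}|\alpha(\sigma)|-\eta(\sigma). \tag{2.5}
$$

We define $\mathcal D$ by the conditions $0<\Delta_I<2$ and $M(\sigma)>0$ for all $\sigma\neq0$. It is open and convex. On $\mathcal D$ the integral converges exponentially and can be differentiated under the integral sign. It diverges if $M$ vanishes along a ray.

On the lattice of magnetic fluxes, $M$ is the trial $R$-charge of a bare monopole operator; the relation to convergence is discussed in [10,13]. Since $M$ is linear on each of finitely many rational cones, its positivity on the lattice implies positivity everywhere. It follows that $\mathcal U$ contains every trial $R$-symmetry with $\Delta_I<\frac32$ for which the monopoles and the quadratic gauge invariants obey the unitarity bound $R\geq\frac12$. (A pseudoreal irreducible representation that occurs only once has no quadratic invariant. For such a field, $\Delta_I>\Delta_0$ is a separate condition.)

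### 2.2. Monotonicity Properties

Introduce the notation

$$
B(\theta)=\theta\sin\theta,\qquad C=\cosh y,\qquad Y=y\sinh y,\qquad q(\theta,y)=\frac1{C-\cos\theta},
$$

so that $h=\frac12(B+Y)\,q$. For $0<\theta<2\pi$, the function $q$ is positive and decreases with $|y|$. The function $Y$ is strictly convex in $C$, because $dY/dC=1+y\coth y$ increases with $|y|$. Its slope at $C=1$ is $2$.

Eliminating $Y$ between $h(\theta,y)$ and $h(\theta',y)$ gives

$$
h(\theta,y)-h(\theta',y)=q(\theta,y)\Big[\tfrac12\big(B(\theta)-B(\theta')\big)+(\cos\theta-\cos\theta')\,h(\theta',y)\Big]. \tag{2.6}
$$

The infinitesimal form of this identity is

$$
\partial_\theta h=q\,\big(\tfrac12B'-h\sin\theta\big)=q\sin\theta\,\big(\Lambda(\theta)-h\big),\qquad \Lambda(\theta)=\tfrac12(1+\theta\cot\theta). \tag{2.7}
$$

We will need three properties of $h$.

**(a)** *For $|\theta|<2\pi$, $h$ strictly increases with $|y|$, starting from $h(\theta,0)=\frac\theta2\cot\frac\theta2$.* To see this, write $\partial h/\partial C=\frac12q^2N$ with $N=(C-\cos\theta)\,Y'(C)-B-Y$. For $C>1$ we have $dN/dC=(C-\cos\theta)\,Y''(C)>0$. At $C=1$,

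$$
N=4\sin\tfrac\theta2\,\big(\sin\tfrac\theta2-\tfrac\theta2\cos\tfrac\theta2\big)\ge0 .
$$

**(b)** *For $0<\theta\le\pi$ we have $\partial_\theta h<0$.* For $\theta<\pi$ this follows from (2.7), since (a) gives

$$
h-\Lambda\ \ge\ \tfrac\theta2\cot\tfrac\theta2-\Lambda=\tfrac12\Big(\frac{\theta}{\sin\theta}-1\Big)>0 .
$$

At $\theta=\pi$, (2.7) gives $\partial_\theta h=-\frac\pi2q$.

**(c)** *For $\pi<\theta<2\pi$ we have $h(\theta,y)<h(2\pi-\theta,y)$.* The two denominators are equal, while $B(\theta)<0<B(2\pi-\theta)$.

Property (b) says that the integrand is log-convex in $\Delta$ for $\frac12\le\Delta\le1$. By (2.7) this fails at large $|y|$ for every $\Delta<\frac12$, which is where the critical points turn out to lie. We need a substitute for convexity in that range.

### 2.3. A Crossing Property

Let $\langle\cdot\rangle$ denote the average over any probability distribution for $y$ with $\langle|y|\rangle<\infty$, and define the even function

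$$
H(\theta)=\langle h(\theta,y)\rangle .
$$

The distribution is held fixed as $\theta$ varies.

Chebyshev's inequality states that an increasing and a decreasing function of the same random variable have non-positive covariance. Together with (a), it gives

$$
\langle q(\theta,y)\,h(\theta',y)\rangle\le\langle q(\theta,y)\rangle\,H(\theta') \tag{2.8}
$$

for $0<\theta,\theta'<2\pi$. For $\pi\le\theta<2\pi$ we have $\sin\theta\le0$, so averaging (2.7) leads to

$$
H'\ \le\ \langle q\rangle\Big(\tfrac12B'+|\sin\theta|\,H\Big)=\langle q\rangle\,|\sin\theta|\,\big(H-\Lambda\big). \tag{2.9}
$$

The last form applies for $\theta>\pi$.

On $(\pi,2\pi)$ the function $\Lambda$ decreases strictly from $+\infty$ to $-\infty$, because $2\Lambda'\sin^2\theta=\sin\theta\cos\theta-\theta$. For every real $\lambda$ there is thus a unique $\theta_\lambda\in(\pi,2\pi)$ with $\Lambda(\theta_\lambda)=\lambda$.

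Suppose that $H(\theta)=\lambda$ at some $\theta\in(0,\theta_\lambda)$. Then $H'(\theta)<0$. For $\theta\le\pi$ this is (b), and for $\theta>\pi$ it follows from (2.9), since $\Lambda(\theta)>\lambda$. A differentiable function whose derivative is negative at each of its zeros has at most one zero in an interval. Hence $H$ crosses the level $\lambda$ at most once in $(0,\theta_\lambda)$, and does so downward.

We conclude that if $H(\theta_*)=\lambda$ and $0\le\theta_*<\theta_\lambda$, then

$$
\begin{aligned}
H(\theta)&>\lambda\qquad\text{for }\ |\theta|<\theta_*,\\
H(\theta)&<\lambda\qquad\text{for }\ \theta_*<\theta<\max(\theta_\lambda,\,2\pi-\theta_*).
\end{aligned}\tag{2.10}
$$

The case $\theta_*=0$ is included because $H$ initially decreases, by (b). The extension up to $2\pi-\theta_*$ matters only when $\theta_*<\pi$. In that case (c) and (b) give $H(\theta)<H(2\pi-\theta)<H(\theta_*)$ for $\pi<\theta<2\pi-\theta_*$.

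## 3. The Free Energy at Finite Distance

Fix any point $(\Delta^*,\eta^*)\in\mathcal D$, not necessarily critical. The normalized integrand of (2.1) at this point is a probability measure for $\sigma$. For each $I$, draw $\sigma$ from this measure and draw $\rho$ uniformly from the $d_I$ weights of $V_I$. This defines a distribution for $y=2\pi\rho(\sigma)$, and hence a function

$$
H_I(\theta)=\frac1{d_I}\sum_{\rho\in V_I}\big\langle h(\theta,2\pi\rho(\sigma))\big\rangle \tag{3.1}
$$

of the type studied in section 2.3.

By (2.4), the derivatives of $F=-\log Z$ at the chosen point are

$$
\frac{\partial F}{\partial\eta}=-2\pi\langle\sigma\rangle,\qquad 
\frac{\partial F}{\partial\Delta_I}=-d_I\lambda_I,\qquad \lambda_I\equiv H_I(\theta_I^*), \tag{3.2}
$$

$$
-\frac{\partial^2F}{\partial\Delta_I\partial\Delta_J}={\rm Cov}(X_I,X_J)-2\pi\,d_I\,H_I'(\theta_I^*)\,\delta_{IJ}, \tag{3.3}
$$

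where $X_I=\sum_{\rho\in V_I}h(\theta_I^*,2\pi\rho(\sigma))$.

Now take a second point $(\Delta,\eta)\in\mathcal D$. The ratio of the two partition functions is an expectation value in the same measure,

$$
\frac{Z(\Delta,\eta)}{Z(\Delta^*,\eta^*)}=\Big\langle\exp\Big[2\pi(\eta-\eta^*)(\sigma)-\frac1{2\pi}\sum_I\sum_{\rho\in V_I}\int_{\theta_I^*}^{\theta_I}h\big(\theta,2\pi\rho(\sigma)\big)\,d\theta\Big]\Big\rangle . \tag{3.4}
$$

Let $T(\Delta,\eta)$ be the affine function tangent to $F$ at $(\Delta^*,\eta^*)$. Applying Jensen's inequality $\langle e^A\rangle\ge e^{\langle A\rangle}$ to (3.4) and subtracting the linear terms (3.2), we find

$$
F(\Delta,\eta)-T(\Delta,\eta)\ \le\ \sum_I\frac{d_I}{2\pi}\int_{\theta_I^*}^{\theta_I}\big(H_I(\theta)-\lambda_I\big)\,d\theta . \tag{3.5}
$$

The right-hand side is a sum of functions of one variable, and (2.10) controls the sign of each.

To express the result in terms of $R$-charges, let $\delta(\lambda)=1-\theta_\lambda/2\pi$. This is the increasing function with values in $(0,\frac12)$ defined by

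$$
\lambda=\tfrac12-\pi(1-\delta)\cot2\pi\delta . \tag{3.6}
$$

For example, $\delta(0)=\Delta_0$, $\ \delta(\frac12)=\frac14$ and $\delta\big(\frac12+\frac{2\pi}{3\sqrt3}\big)=\frac13$. Suppose that every $I$ with $\Delta_I\ne\Delta_I^*$ satisfies

$$
\delta(\lambda_I)<\Delta_I^*\le1,\qquad \min\big(\delta(\lambda_I),\,1-\Delta_I^*\big)\le\Delta_I\le2-\Delta_I^* . \tag{3.7}
$$

Then (2.10) makes each corresponding term in (3.5) strictly negative. If instead $\Delta=\Delta^*$ but $\eta\neq\eta^*$, the exponent in (3.4) is not constant and Jensen's inequality is strict. We have shown that (3.7) implies

$$
F(\Delta,\eta)<T(\Delta,\eta)\qquad\text{for }(\Delta,\eta)\ne(\Delta^*,\eta^*). \tag{3.8}
$$

The gauge group and the representations entered only through the positivity of the measure.

## 4. Global $F$-Maximization

### 4.1. Theories without a Superpotential

Let $(\Delta^*,\eta^*)\in\mathcal U$ be a critical point. Then $T$ is constant and $H_I(\theta_I^*)=0$ for all $I$. By (a), $h$ is positive for $|\theta|<\pi$, and $h(\pi,y)$ is positive unless $y=0$. Since $\theta_I^*>-\pi$ in $\mathcal U$, we must have $\theta_I^*\ge\pi$, with equality only if all weights of $V_I$ vanish. Thus charged fields have $\Delta_I^*<\frac12$, while neutral fields have $\Delta_I^*=\frac12$.

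It follows that $2-\Delta_I^*\ge\frac32$. Moreover $\delta(\lambda_I)=\delta(0)=\Delta_0$. The conditions (3.7) therefore hold throughout $\mathcal U$, and (3.8) becomes

$$
F(\Delta,\eta)<F(\Delta^*,\eta^*)\qquad\text{for every other point of }\mathcal U. \tag{4.1}
$$

A second critical point in $\mathcal U$ would satisfy the reverse inequality, so none exists. Finally, the substitution $\sigma\to-\sigma$ shows that $F$ is even in $\eta$, and uniqueness forces $\eta^*=0$. This proves the main result.

By (1.1), the superconformal $R$-symmetry is a critical point. If it lies in $\mathcal U$, it is therefore determined by the first-order condition alone. For non-Abelian groups a critical point need not exist in $\mathcal U$, as happens in some theories with accidental symmetries [10].

### 4.2. Central Charges and the $F$-Theorem

We now derive (1.3) and (1.4). We work at the critical point and suppress the index $I$.

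Define $y_*\geq0$ by $y_*\sinh y_*=-B(\theta_*)$, and let $C_*=\cosh y_*$. The convexity of $Y$ gives $B(\theta_*)+Y\ge Y'(C_*)(C-C_*)$. Multiplying by $q(\theta_*,y)$ and averaging,

$$
0=2H(\theta_*)\ \ge\ Y'(C_*)\Big(1-(C_*-\cos\theta_*)\langle q\rangle\Big).
$$

Hence $\langle q\rangle\ge(C_*-\cos\theta_*)^{-1}$. From (2.9) we also have $-H'(\theta_*)\ge-\frac12B'(\theta_*)\langle q\rangle$, and $B'(\theta_*)<0$ for $\Delta_0<\Delta^*\le\frac12$. The covariance matrix in (3.3) is non-negative. Comparing (3.3) with (1.1), we obtain (1.4) for the symmetries $Q_I$ that give charge $1$ to $V_I$, with

$$
\tau_0(\Delta)=-\frac2\pi\,\frac{\sin\theta+\theta\cos\theta}{\cosh y_*-\cos\theta},\qquad y_*\sinh y_*=-\theta\sin\theta . \tag{4.2}
$$

To prove (1.3), assume $\theta_*\le\frac{3\pi}2$. Then $H(\frac{3\pi}2)\le0$ by (2.10), which means $\big\langle(Y-\frac{3\pi}2)/C\big\rangle\le0$. Using $Y\ge2(C-1)$ and $q\ge1/(2C)$, we find

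$$
\Big\langle\frac1C\Big\rangle\ge\frac4{4+3\pi},\qquad \langle q(\theta,y)\rangle\ge\frac2{4+3\pi}. \tag{4.3}
$$

Next, average (2.6) with $\theta'=\theta_*$:

$$
H(\theta)=\tfrac12\big(B(\theta)-B(\theta_*)\big)\langle q(\theta,y)\rangle+(\cos\theta-\cos\theta_*)\,\langle q(\theta,y)\,h(\theta_*,y)\rangle .
$$

The last average is non-positive by (2.8). On $[\pi,\frac{3\pi}2]$ the cosine increases and $B'\le-1$. The two terms therefore cannot cancel, and (4.3) gives

$$
|\theta-\theta_*|\le(4+3\pi)\,|H(\theta)|,\qquad \pi\le\theta\le\tfrac{3\pi}2 . \tag{4.4}
$$

For $0\le\theta\le\pi$, property (b) gives $H(\theta)\ge H(\pi)\geq0$. Property (a) and the concavity of $\frac\theta2\cot\frac\theta2$ give $H(\theta)\ge1-\theta/\pi$. Consequently

$$
\theta_*-\theta=(\theta_*-\pi)+(\pi-\theta)\le(4+3\pi)H(\pi)+\pi H(\theta)\le(4+4\pi)H(\theta).
$$

Thus on all of $[0,\frac{3\pi}2]$ the function $H$ has the sign of $\theta_*-\theta$ and obeys $|H|\ge|\theta-\theta_*|/(4+4\pi)$. Substituting into (3.5) and integrating yields (1.3).

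Now deform the fixed point by a superpotential, which may involve mass terms, monopole operators or free singlets. The integral (2.1) does not depend on the couplings. In the absence of accidental symmetries, $F_{\rm IR}$ is the same function evaluated at the infrared $R$-symmetry. If this lies in $\mathcal U$ and differs from the ultraviolet one, (4.1) gives $F_{\rm UV}>F_{\rm IR}$. If all charges at both ends lie in $[\frac14,1]$, then

$$
F_{\rm UV}-F_{\rm IR}\ \ge\ \frac{\pi}{4(\pi+1)}\sum_Id_I\big(\Delta_I^{\rm IR}-\Delta_I^{\rm UV}\big)^2 . \tag{4.5}
$$

The two fixed points need not be close to each other.

### 4.3. Theories with a Superpotential

A superpotential restricts the trial $R$-symmetries to an affine subspace $L$. Let $(\Delta^*,\eta^*)\in\mathcal D$ be a critical point of $F|_L$. The $\lambda_I$ are now linear combinations of the Lagrange multipliers for the constraints, of the kind introduced in [14,15]. They vanish for fields that do not appear in the constraints.

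Since $T$ is constant on $L$, (3.8) shows that *the critical point is the strict maximum of $F$ on the part of $L\cap\mathcal D$ defined by (3.7).* This region is determined by first derivatives at a single point. Two cases are useful.

- If all $\Delta_I$ and $\Delta_I^*$ lie in $[\frac12,1]$, then (3.7) holds for any $\lambda_I$. In this range $F$ is strictly concave, and for any superpotential there is at most one critical point.
- Suppose that all $\Delta_I^*$ lie in $(\frac14,1]$, and that each field whose charge varies along $L$ has either $\lambda_I\le\frac12$ or $\Delta_I^*\ge\frac34$. Then the critical point is the global maximum over all points of $L\cap\mathcal D$ with $\frac14\le\Delta_I\le1$.

We have not been able to remove the condition on the multipliers for general $G$. For Abelian groups it is unnecessary, as we show next.

### 4.4. Abelian Theories

Let $G=U(1)^r$. Each $V_I$ is now taken to be either a neutral field or a flavor with charges $\pm\rho_I$, and we assume that the $\rho_I$ span the charge space. Symmetrizing in $\sigma$ replaces $e^{2\pi\eta(\sigma)}$ by $\cosh2\pi\eta(\sigma)$. Hence $F(\Delta,\eta)<F(\Delta,0)$ for $\eta\ne0$, and we may set $\eta=0$.

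A flavor contributes a factor $f_I(\rho_I(\sigma))$ to (2.1), where

$$
f_I(x)=e^{2\,{\rm Re}\,\ell(1-\Delta_I+ix)},\qquad \frac{d}{dx}\log f_I=-2g(\theta_I,2\pi x).
$$

Since $\frac{\sinh y}{y}>1>\frac{\sin\theta}{\theta}$, (2.3) shows that

$$
g(\theta,y)>0\qquad\text{for }0<\theta<2\pi,\quad y>0. \tag{4.6}
$$

For $0<\Delta_I<1$, the function $f_I$ is therefore even and decreases to zero with $|x|$. It is a positive superposition of indicator functions of intervals $[-s,s]$. For $\Delta_I=1$ it equals $1$.

At any point of $\mathcal D$ with $\eta=0$ and $\Delta_I\le1$, the measure for $\sigma$ is thus a positive superposition of uniform measures on the centrally symmetric convex polytopes $\{|\rho_J(\sigma)|\le s_J\}$. Brunn's theorem [16] states that the volume of parallel hyperplane sections of a convex set in $\mathbb R^r$, raised to the power $1/(r-1)$, is concave on its support. For a centrally symmetric set, the volume of the section $\rho_I(\sigma)=x$ is then even and non-increasing in $|x|$. For $r=1$ this conclusion is immediate.

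The distribution of $y=2\pi\rho_I(\sigma)$ is consequently a superposition of uniform distributions on intervals $[-a,a]$. The Cauchy-Riemann equation $\partial_\theta h=-\partial_yg$ and (4.6) give

$$
\int_{-a}^a\partial_\theta h\,dy=-2g(\theta,a)<0 . \tag{4.7}
$$

Hence $H_I$ strictly decreases on the whole interval $(0,2\pi)$. The same is true for a neutral field, where $H_I=\frac\theta2\cot\frac\theta2$.

By (3.5), $F$ lies strictly below each of its tangent planes away from the point of tangency. In other words, *$F(\Delta,0)$ is strictly concave on the part of $\mathcal D$ with $0<\Delta_I\le1$.* For every superpotential that preserves charge conjugation, it has at most one constrained critical point in this range, and that point is the global maximum.

Finally we prove (1.5). Without a superpotential the neutral fields decouple, and we omit them. As $\Delta_I\to0$, the function $f_I$ develops a double pole at $x=0$, so $F\to-\infty$ by Fatou's lemma. At $\Delta_I=\frac12$, (3.2) and (a) give $\partial F/\partial\Delta_I<0$. Thus $F$ attains its maximum over $0<\Delta_I\le\frac12$ at an interior critical point.

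At that point the density of $x=\rho_I(\sigma)$ is proportional to $f_I(x)\,w(x)$, where $w$ is the integral of the remaining factors over the hyperplane $\rho_I(\sigma)=x$. Brunn's theorem again shows that $w$ is even and non-increasing in $|x|$. Applying Chebyshev's inequality with the weight $f_I\,dx$,

$$
0=\int h\,f_I\,w\,dx\ \le\ \frac{\int h\,f_I\,dx\ \int f_I\,w\,dx}{\int f_I\,dx},\qquad h=h(\theta_I^*,2\pi x). \tag{4.8}
$$

Therefore $\int h f_I\,dx\ge0$. By (3.2) this says that $F_1'(\Delta_I^*)\le0$, where $F_1$ is the free energy of SQED with one flavor.

The function $F_1$ is known exactly. For $U(N)$ with $N$ flavors, $\eta=0$ and $0<\Delta<1/N$, one has the integral identity [13,17] (see also [4,10])

$$
Z=e^{N^2\ell(1-2\Delta)+2\ell(N\Delta)} . \tag{4.9}
$$

For $N=1$ this is stationary at $\Delta=\frac13$. Since $F_1$ is strictly concave, we conclude that $\Delta_I^*\ge\frac13$. The bound is attained by SQED with one flavor.

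As a consequence, gauge-invariant monomials in the charged fields have $R\ge\frac23$, and by (2.5) monopole operators have $R>\frac12$. None of these operators violates the unitarity bound, for any rank or choice of charges.

## 5. Examples

### 5.1. Free Chiral Superfields

A single free field has $F'(\Delta)=-\frac\theta2\cot\frac\theta2$, which vanishes at $\Delta=\frac12$ and at $\Delta=\frac32$. The upper end of the window (1.2) therefore cannot be raised. At $\Delta=\frac12$, (4.2) gives $\tau_0=1$, so (1.4) is saturated.

Now take two free fields with a common $\Delta$ and real masses $\pm m$. This corresponds to a distribution supported at $|y|=2\pi|m|$, and the critical points obey

$$
-\theta\sin\theta=y\sinh y . \tag{5.1}
$$

On $(\pi,2\pi)$ the left-hand side is largest at $\theta=2\pi(1-\Delta_0)$. By tuning $m$ we obtain two critical points arbitrarily close to $\Delta_0$, one on each side. The value $\Delta_0$ is thus optimal for any argument that uses only positivity of the measure.

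### 5.2. SQED with Many Flavors

For $N_f\gg1$ flavors of unit charge, the measure near $\Delta=\frac12$ is approximately $(2\cosh\pi\sigma)^{-N_f}$, so that $\langle y^2\rangle\simeq4/N_f$. Expanding $h\simeq\frac14\big(y^2-\pi(\theta-\pi)\big)$, the condition $H=0$ gives

$$
\Delta^*=\frac12-\frac2{\pi^2N_f}+O(N_f^{-2}), \tag{5.2}
$$

in agreement with [18]. This shows that the upper bound in (1.5) is optimal.

The same model shows that $F$ need not be concave on $\mathcal U$. Give $N_f$ flavors the charge $\frac12$, set $\eta=\frac12N_f\tanh\pi\sigma_0$, and add one more flavor with $\Delta_0<\Delta<\frac12$. This point lies in $\mathcal U$. As $N_f\to\infty$ the measure concentrates at $\sigma_0$, and the covariance in (3.3) tends to zero. Hence

$$
\frac{\partial^2F}{\partial\Delta^2}\ \longrightarrow\ 4\pi\,q\,|\sin\theta|\,(h-\Lambda)\Big|_{y=2\pi\sigma_0}, \tag{5.3}
$$

which is positive for large $\sigma_0$. The inequality (4.1) holds nonetheless.

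### 5.3. SQCD

For $U(N_c)$ with $N_f$ flavors of common charge $\Delta$, the convergence condition is $N_f(1-\Delta)>N_c-1+|\eta|$. Section 4.1 proves, within $\mathcal U$ and for all $N_c$ and $N_f$, the uniqueness observed in [10]. Allowing a different $R$-charge for each flavor produces no further solutions, since a unique critical point must be invariant under permutations of the flavors.

Existence can be decided by the sign of one integral. Suppose that $\frac34N_f>N_c-1$ and set $\eta=0$. Then a critical point with $\Delta\ge\frac14$ exists if and only if

$$
F'(\tfrac14)\ge0 . \tag{5.4}
$$

Indeed, $F\to-\infty$ at the upper end of the convergence interval, so (5.4) is sufficient. If $F'(\frac14)<0$, any critical point above $\frac14$ would be the global maximum. It would then be separated from $\frac14$ by a local minimum, contradicting uniqueness.

For $N_c=N_f=2$, (4.9) and $\ell'(\frac12)=0$ give $\Delta^*=\frac14$, as found in [13]. This point saturates the unitarity bound but lies in the interior of $\mathcal U$. It also shows that the lower bound in (1.5) is special to Abelian groups.

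### 5.4. SQED with a Chern-Simons Term

Finally, consider $U(1)$ at level $1$ with one flavor and no superpotential. At $\Delta=\frac12$,

$$
Z(\eta)=\int d\sigma\,\frac{e^{i\pi\sigma^2+2\pi\eta\sigma}}{2\cosh\pi\sigma}. \tag{5.5}
$$

With the usual small counterclockwise rotation of the contour, this converges for all $\eta$. It is a classical Mordell integral, and it is fixed by two difference equations,

$$
Z(\eta)+Z(\eta-1)=i\,e^{i\pi(\eta^2-\eta)},\qquad Z(\eta)-e^{2\pi i\eta}Z(\eta-1)=e^{i\pi(\eta-1/4)} .
$$

In the first, the denominator cancels and leaves a Gaussian integral. The second follows by shifting $\sigma\to\sigma+i$ across the pole at $\sigma=i/2$. Solving them,

$$
Z(\eta)=\frac{e^{-i\pi/4}+i\,e^{i\pi\eta^2}}{2\cos\pi\eta},\qquad 
|Z(\eta)|=\left|\frac{\sin\frac\pi2\big(\eta^2-\frac14\big)}{\cos\pi\eta}\right| . \tag{5.6}
$$

This vanishes at $\eta=\frac12\sqrt{17}$, so $F$ is unbounded above.

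The unitarity bound on chiral operators does not exclude this point. The Chern-Simons term removes the monopoles from the chiral ring, and the meson has $R=1$ for every $\eta$. Thus convergence and the chiral unitarity bounds do not make the maximum global in a general $\mathcal N=2$ theory. A further hypothesis is required, such as the positivity of the measure used here.

## References

[1] D. L. Jafferis, I. R. Klebanov, S. S. Pufu and B. R. Safdi, "Towards the F-Theorem: N=2 Field Theories on the Three-Sphere," arXiv:1103.1181.

[2] H. Casini and M. Huerta, "On the RG running of the entanglement entropy of a circle," arXiv:1202.5650.

[3] A. Kapustin, B. Willett and I. Yaakov, "Exact Results for Wilson Loops in Superconformal Chern-Simons Theories with Matter," arXiv:0909.4559.

[4] D. L. Jafferis, "The Exact Superconformal R-Symmetry Extremizes Z," arXiv:1012.3210.

[5] N. Hama, K. Hosomichi and S. Lee, "Notes on SUSY Gauge Theories on Three-Sphere," arXiv:1012.3512.

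[6] C. Closset, T. T. Dumitrescu, G. Festuccia, Z. Komargodski and N. Seiberg, "Contact Terms, Unitarity, and F-Maximization in Three-Dimensional Superconformal Theories," arXiv:1205.4142.

[7] K. Intriligator and B. Wecht, "The Exact Superconformal R-Symmetry Maximizes a," hep-th/0304128.

[8] D. Martelli, J. Sparks and S.-T. Yau, "Sasaki-Einstein manifolds and volume minimisation," hep-th/0603021.

[9] C. Closset, H. Kim and B. Willett, "Supersymmetric partition functions and the three-dimensional A-twist," arXiv:1701.03171.

[10] B. R. Safdi, I. R. Klebanov and J. Lee, "A Crack in the Conformal Window," arXiv:1212.4502.

[11] M. Fazzi and K. Krawczyk, "Bows for bad theories: strata, frames, and impurity walls," arXiv:2612.49020, appendix A.4.3.

[12] S. S. Pufu, "The F-Theorem and F-Maximization," arXiv:1608.02960.

[13] B. Willett and I. Yaakov, "N=2 Dualities and Z Extremization in Three Dimensions," arXiv:1104.0487.

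[14] D. Kutasov, "New Results on the 'a-theorem' in Four Dimensional Supersymmetric Field Theory," hep-th/0312098.

[15] A. Amariti and M. Siani, "F-maximization along the RG flows: a proposal," arXiv:1105.3979.

[16] R. J. Gardner, "The Brunn-Minkowski inequality," Bull. Amer. Math. Soc. **39**, 355 (2002).

[17] F. Benini, C. Closset and S. Cremonesi, "Comments on 3d Seiberg-like dualities," arXiv:1108.5373.

[18] I. R. Klebanov, S. S. Pufu, S. Sachdev and B. R. Safdi, "Entanglement Entropy of 3-d Conformal Gauge Theories with Many Flavors," arXiv:1112.5342.
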